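\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Projective Hulls and the Spectral Radius]{Projective Hulls, Meromorphic
Functions and the Spectral Radius Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anderson, Cima, Levenberg and Ransford
that a continuous function is meromorphic if, over the punctured disk, its
graph coincides with the projective hull of its boundary curve. The proof uses
the spectral radius formula in place of pluripotential theory, and shows that
a single-sheeted hull over one circle is enough to exclude an essential
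singularity.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

\noindent Write $\|f\|_K$ for the supremum of $|f|$ on a compact set $K$. Let
$\D$ be the open unit disk, $\T$ the unit circle, and $A(\D)$ the algebra of
continuous functions on $\overline{\D}$ that are holomorphic in $\D$. By the
maximum principle, the values of a function in $A(\D)$ are controlled by its
values on $\T$. This paper concerns the opposite problem of recognizing a
holomorphic or meromorphic function from estimates of this kind.

A theorem of Rudin (\cite{R1}, Chapter 12) says that a function
$\phi \in C(\overline{\D})$ is holomorphic in $\D$ provided that
\begin{equation} \label{eq:module}
|a(z) + b(z)\phi(z)| \leq C_z \|a + b\phi\|_{\T}
\qquad (a,b \in A(\D),\ z \in \D)
\end{equation}
with $C_z = 1$. Wermer \cite{W2} allowed arbitrary constants $C_z$ when $\phi$
is real-analytic on $\T$. Anderson, Cima, Levenberg and Ransford \cite{ACLR}
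removed the real-analyticity, and characterized the validity of
(\ref{eq:module}) at a single point.

Behind Wermer's result lies the \emph{projective hull} of Harvey and Lawson
\cite{HL}. We need only its affine part. For a nonempty compact set
$K \subset \C^2$, this is the set $\hat K$ of those $x \in \C^2$ that admit a
constant $C \geq 1$ with
\begin{equation} \label{eq:hull}
|p(x)| \leq C^{\deg p}\|p\|_K \quad \text{for every polynomial } p.
\end{equation}
Put $\D^* = \D \setminus \{0\}$. Given $\phi \in C(\D^* \cup \T)$, denote by
$\Sigma$ its graph over $\D^*$ and by $\gamma$ its graph over $\T$. Wermer
\cite{W2} observed that $\Sigma \subset \hat\gamma$ when $\phi$ is meromorphic
in $\D$, and asked for a converse. The principal result of \cite{ACLR}
(Theorem 3.5 there) is the following.

\begin{theorem} \label{main}
Let $\phi \in C(\D^* \cup \T)$, and suppose that
$\hat\gamma \cap (\D^* \times \C) = \Sigma$. Then $\phi$ is holomorphic in
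$\D^*$ and has at worst a pole at the origin.
\end{theorem}

The proof in \cite{ACLR} has two stages. Holomorphy in $\D^*$ comes from the
pluripolarity of proper projective hulls (\cite{GZ}, \cite{HL}) together with
Shcherbina's deep theorem \cite{Sh} that continuous functions with pluripolar
graphs are holomorphic. The singularity is then controlled by showing that the
extremal function of $\gamma$ is harmonic along $\Sigma$. This second stage
uses the Siciak--Zaharjuta theorem, a gluing construction for plurisubharmonic
functions taken from \cite{Sa} and \cite{HL}, and Harnack's theorem.

We prove Theorem \ref{main} without any of these results, using only textbook
functional analysis and function theory in one variable. Both conclusions come
from a single estimate of the type (\ref{eq:module}), with an $L^1$ norm on the
right. In section \ref{modules} we show that such an estimate produces a
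meromorphic function. We also recover there the results of \cite{ACLR} on
(\ref{eq:module}), without the F. and M. Riesz theorem on measures or the
factorization of $H^1$ functions. In section \ref{circle} we derive the
estimate from the spectral radius formula. The argument applies to general
compact sets, and needs the hull to be single-sheeted over just one circle
(Theorem \ref{onecircle}).

Finally, we indicate the sources of the method. The duality argument in section
\ref{modules} is a variant of the one in \cite{W2} and \cite{ACLR}. Lemma
\ref{lift} is a form of the description of $\hat K$ in homogeneous coordinates
(\cite{HL}, section 5). The use of subharmonic functions to estimate spectral
radii goes back to Vesentini \cite{V}, and our model is Wermer's subharmonicity
theorem for the fibers of a uniform algebra \cite{W1}, as developed by
Senichkin \cite{Se} and S\l odkowski \cite{Sl}. The multipliers $e^{-q}$ and
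$(z-z_0)/(z-\lambda)$ used below are standard devices in the theory of uniform
algebras (see \cite{Ga}). Our contribution is to apply these ideas to the test
functions (\ref{eq:test}), which turn the degree-dependent inequality
(\ref{eq:hull}) into an inequality over the whole disk algebra.

\section{Estimates over the disk algebra} \label{modules}

\noindent Let $\|\cdot\|_1$ be the norm of $L^1(\T, d\theta/2\pi)$, and let
$H^\infty$ be the algebra of bounded holomorphic functions in $\D$. We recall
some standard facts (\cite{R1}, Chapters 11 and 17). Each $f \in H^\infty$ has
nontangential boundary values $f^*$ almost everywhere, is the Cauchy integral
of $f^*$, and satisfies $\sup_{\D}|f| = \|f^*\|_\infty$. Unless $f \equiv 0$,
we have $f^* \neq 0$ a.e. A function $u \in L^\infty(\T)$ is of the form $f^*$
exactly when $\int_{\T} \zeta^n u \, d\zeta = 0$ for all $n \geq 0$.

The equivalence of (1) and (3) below is Theorem 2.1 of \cite{ACLR}. Only the
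implication (2) $\Rightarrow$ (3) is needed for Theorem \ref{main}.

\begin{theorem} \label{point}
For $\psi \in C(\T)$ and $(z_0,w_0) \in \D \times \C$, these conditions are
equivalent:
\begin{enumerate}
\item For some $C$ and all $a,b \in A(\D)$,
$|a(z_0) + b(z_0)w_0| \leq C\|a + b\psi\|_{\T}$.
\item For some $C$ and all $a,b \in A(\D)$,
$|a(z_0) + b(z_0)w_0| \leq C\|a + b\psi\|_{1}$.
\item Some quotient $h = f/g$, with $f,g \in H^\infty$ and $g \not\equiv 0$,
has $h(z_0) = w_0$ and $h^* = \psi$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). Then $a + b\psi \mapsto a(z_0) + b(z_0)w_0$ is a well-defined
bounded functional on a subspace of $L^1(\T)$. By the Hahn--Banach theorem
there is $u \in L^\infty(\T)$ such that
\[
a(z_0) + b(z_0)w_0 = \frac{1}{2\pi i}\int_{\T}
\frac{(a + b\psi)\,u}{\zeta - z_0}\, d\zeta \qquad (a,b \in A(\D)).
\]
Take one of $a,b$ to be $(\zeta - z_0)\zeta^n$ and the other to be $0$. This
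shows that $u = g^*$ and $\psi u = f^*$ for some $f,g \in H^\infty$. The
choices $(a,b) = (1,0)$ and $(0,1)$ then give $g(z_0) = 1$ and $f(z_0) = w_0$.
Thus (3) holds.

Assume (3). After cancelling a power of $z - z_0$ we have $g(z_0) \neq 0$.
Since $(ag + bf)^* = g^*(a + b\psi)$, we obtain (1) with
$C = \|g^*\|_\infty/|g(z_0)|$.

Assume (1), and fix $a,b \in A(\D)$ and $\epsilon > 0$. Approximating
$\log(|a + b\psi| + \epsilon/2)$ uniformly by real trigonometric polynomials,
we find a polynomial $q$ with
$|a + b\psi| \leq |e^q| \leq |a + b\psi| + \epsilon$ on $\T$. Apply (1) to
$ae^{-q}$ and $be^{-q}$, and then Cauchy's formula to $e^q$:
\[
|a(z_0) + b(z_0)w_0| \leq C|e^{q(z_0)}|
\leq \frac{C}{1 - |z_0|}\bigl(\|a + b\psi\|_1 + \epsilon\bigr).
\]
Letting $\epsilon \to 0$ gives (2).
\end{proof}

\begin{corollary} \label{graph}
For fixed $\psi \in C(\T)$, all the points $(z_0,w_0)$ satisfying the
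conditions of Theorem \ref{point} lie on the graph of one function meromorphic
in $\D$.
\end{corollary}

\begin{proof}
If $f_1/g_1$ and $f_2/g_2$ are the quotients belonging to two such points, then
$f_1g_2 - f_2g_1 \in H^\infty$ has boundary values $0$ a.e. Hence the quotients
are equal.
\end{proof}

\begin{remark}
In particular, if $\phi$ is continuous on $\T$ and satisfies the inequality
(\ref{eq:module}) at every point of a nonempty set $\Omega \subset \D$, then
$\phi$ agrees on $\Omega$ with a quotient of $H^\infty$ functions whose
boundary values are $\phi$ a.e. This contains Corollary 2.3 of \cite{ACLR}.
\end{remark}

\section{Projective hulls over a circle} \label{circle}

\noindent We first record the fact about Banach algebras that we will use. Let
$B$ be a commutative unital Banach algebra, let $E \in B$, and let $L$ be a
bounded linear functional vanishing on $EB$. Then for each $F \in B$,
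\begin{equation} \label{eq:radius}
\limsup_{n \to \infty} |L(F^n)|^{1/n} \leq
\sup\{ |\chi(F)| : \chi \text{ a character of } B,\ \chi(E) = 0 \},
\end{equation}
where an empty supremum means $0$. Indeed, let $I$ be the closure of $EB$. If
$I = B$, then $L = 0$. Otherwise $|L(F^n)| \leq \|L\|\,\|(F + I)^n\|_{B/I}$,
and by the spectral radius formula $\|(F + I)^n\|_{B/I}^{1/n}$ tends to the
largest modulus of a character of $B/I$ at $F + I$ (\cite{R2}, Theorems 10.13
and 11.5).

We will obtain Theorem \ref{main} by rescaling the following result.

\begin{theorem} \label{onecircle}
Let $K$ be a nonempty compact subset of $\{(z,w) : |z| > 1\}$. Suppose that
$\hat K \cap (\T \times \C)$ is contained in the graph of a function
$\psi \in C(\T)$. Then $\hat K \cap (\D \times \C)$ is contained in the graph
of a function meromorphic in $\D$.
\end{theorem}

To keep track of degrees we introduce a third variable $t$. Let $\mathcal{P}$
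be the algebra of polynomials in $t$, $tz$ and $tw$. Its elements are the
finite sums
\[
F(t,z,w) = \sum_{d \geq 0} t^d p_d(z,w), \qquad \deg p_d \leq d.
\]
Put $X = \{(t,z,w) : t \in \T,\ (z,w) \in K\}$, and let $B$ be the closure in
$C(X)$ of the restrictions of these functions.

\begin{lemma} \label{lift}
\textup{(a)} If $(z_0,w_0) \in \hat K$, there are a number $\tau > 0$ and a
complex measure $\mu$ on $X$ such that
\begin{equation} \label{eq:rep}
\int_X F \, d\mu = F(\tau,z_0,w_0) \qquad (F \in \mathcal{P}).
\end{equation}

\textup{(b)} If $\chi$ is a character of $B$ and $s = \chi(t)$ is nonzero, then
the point $x = (\chi(tz)/s,\ \chi(tw)/s)$ belongs to $\hat K$.
\end{lemma}

\begin{proof}
(a) Let $C$ be the constant in (\ref{eq:hull}) for $(z_0,w_0)$, and put
$\tau = 1/(2C)$. Cauchy's estimates in $t$ give $\|p_d\|_K \leq \|F\|_X$, so
\[
|F(\tau,z_0,w_0)| \leq \sum_{d \geq 0} \tau^d C^d \|F\|_X = 2\|F\|_X.
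\]
The Hahn--Banach and Riesz representation theorems now provide $\mu$.

(b) If $p$ has degree $d$, then $|s^d p(x)| = |\chi(t^d p)| \leq \|p\|_K$,
because characters have norm one. This is (\ref{eq:hull}) with $C = 1/|s|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecircle}]
Fix $(z_0,w_0) \in \hat K$ with $|z_0| < 1$, and take $\tau$ and $\mu$ from
Lemma \ref{lift}(a). By Corollary \ref{graph}, it is enough to verify condition
(2) of Theorem \ref{point}. Let $a,b \in A(\D)$. For $|\lambda| \leq 1$ define
a polynomial $F_\lambda \in \mathcal{P}$ and a functional $L_\lambda$ on $B$ by
\begin{equation} \label{eq:test}
F_\lambda = t^2\bigl(a(\lambda) + b(\lambda)w\bigr), \qquad
L_\lambda(F) = \int_X F\,\frac{z - z_0}{z - \lambda}\, d\mu.
\end{equation}
Since $|z| > 1$ on the compact set $X$, the functions
\[
G_n(\lambda) = L_\lambda(F_\lambda^{\,n}) \qquad (n \geq 1)
\]
belong to $A(\D)$. Both $\|L_\lambda\|$ and $\|F_\lambda\|_X$ are bounded
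independently of $\lambda$, so the functions $|G_n|^{1/n}$ are uniformly
bounded on $\overline{\D}$. At $\lambda = z_0$, (\ref{eq:rep}) gives
\begin{equation} \label{eq:inside}
|G_n(z_0)|^{1/n} = \tau^2\,|a(z_0) + b(z_0)w_0|.
\end{equation}
We claim that
\begin{equation} \label{eq:boundary}
\limsup_{n \to \infty} |G_n(\lambda)|^{1/n}
\leq |a(\lambda) + b(\lambda)\psi(\lambda)| \qquad (\lambda \in \T).
\end{equation}

Fix $\lambda \in \T$ and put $E = t(z - \lambda)$. For $F \in \mathcal{P}$,
(\ref{eq:rep}) shows that
\[
L_\lambda(EF) = \int_X t(z - z_0)F \, d\mu = 0.
\]
By continuity $L_\lambda$ vanishes on $EB$, so (\ref{eq:radius}) applies. Let
$\chi$ be a character with $\chi(E) = 0$, and put $s = \chi(t)$. Then
$|s| \leq 1$, $\chi(tz) = \lambda s$, and
\[
\chi(F_\lambda) = s\bigl(a(\lambda)s + b(\lambda)\chi(tw)\bigr).
\]
If $s = 0$, this is zero. If $s \neq 0$, then $(\lambda, \chi(tw)/s)$ lies in
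$\hat K$ by Lemma \ref{lift}(b). Our hypothesis then forces
$\chi(tw) = s\psi(\lambda)$, so that
$\chi(F_\lambda) = s^2(a(\lambda) + b(\lambda)\psi(\lambda))$. In both cases
$|\chi(F_\lambda)| \leq |a(\lambda) + b(\lambda)\psi(\lambda)|$, which proves
(\ref{eq:boundary}).

The function $|G_n|^{1/n}$ is subharmonic in $\D$ and continuous on
$\overline{\D}$, so it is dominated by its Poisson integral. Hence
\[
|G_n(z_0)|^{1/n} \leq \frac{1 + |z_0|}{1 - |z_0|}
\int_0^{2\pi} |G_n(e^{i\theta})|^{1/n} \, \frac{d\theta}{2\pi}.
\]
The integrands are uniformly bounded, so Fatou's lemma applies to the upper
limit as $n \to \infty$. By (\ref{eq:inside}) and (\ref{eq:boundary}),
\[
\tau^2\,|a(z_0) + b(z_0)w_0| \leq
\frac{1 + |z_0|}{1 - |z_0|}\,\|a + b\psi\|_1 .
\]
As $\tau$ does not depend on $a$ or $b$, this is condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0 < r < 1$, and let $K$ be the image of $\gamma$ under
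$(z,w) \mapsto (z/r,w)$. This change of variables preserves degrees, so it
carries $\hat\gamma$ onto $\hat K$. Thus $|z| = 1/r > 1$ on $K$, and the part
of $\hat K$ over $0 < |z| \leq 1$ is exactly the graph of $z \mapsto \phi(rz)$.
Theorem \ref{onecircle}, with $\psi(\zeta) = \phi(r\zeta)$, gives a function
$h$ meromorphic in $\D$ such that $\phi(rz) = h(z)$ for all $z \in \D^*$. So
$\phi$ is holomorphic in $0 < |z| < r$, with at worst a pole at $0$. Since
$r < 1$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The coefficients $a(\lambda)$ and $b(\lambda)$ enter $F_\lambda$ as constants,
which is why they cost nothing in degree. One factor of $t$ would suffice to
place $F_\lambda$ in $\mathcal{P}$. The second disposes of characters with
$\chi(t) = \chi(tz) = 0$ and $\chi(tw) \neq 0$. These correspond to the point
at infinity shared by all the lines $z = \lambda$, about which the hypothesis
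says nothing.
\end{remark}

\begin{remark}
Suppose only that $\Sigma \subset \hat\gamma$, and that for one $r \in (0,1)$
the hull $\hat\gamma$ has no further points over the circle $|z| = r$. The same
proof shows that $\phi$ is meromorphic in $|z| < r$. It is conjectured in
\cite{ACLR} that $\phi$ is meromorphic whenever $\Sigma \subset \hat\gamma$ and
$\gamma$ is pluripolar. Our argument does not settle this, since additional
points of the hull over the circle would contribute to the right side of
(\ref{eq:boundary}).
\end{remark}

\end{document}
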